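\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\df}{\overset{\text{def}}{=}}

\begin{document}

\title[Sparse points on dilating analytic curves]{A short proof of the equidistribution of sparse points on dilating analytic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take the $n$ vertices of a regular polygon inscribed in a circle of radius $\rho_n\to\infty$, and reduce them modulo $\Z^2$. Bersudsky proved that these sets equidistribute if $\rho_n$ grows at most polynomially, and that for arbitrary $\rho_n\to\infty$ they equidistribute for almost every rotation of the polygons. He obtained both statements for families of analytic curves in $\R^d$, using o-minimality, the higher derivative tests of van der Corput, and a fourth moment estimate. We prove both theorems in their full generality without any of these tools. The first follows from an induction with a one-line choice of the differencing step. The second follows from the same exponential sum statement and the Cauchy--Schwarz inequality.
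\end{abstract}

\maketitle

\section{Introduction}

A curve in $\R^d$ which is dilated by a growing factor tends, in the absence of rational obstructions, to fill the torus $\T^d\df\R^d/\Z^d$ evenly. Results of this kind, for tori and more generally for nilmanifolds, can be found in \cite{Ran,BF,KSS}.

Bersudsky \cite{Ber} asked what happens when only $n$ points of the $n$'th curve are retained, so that neighbouring points may be very far apart. His main theorem says that equidistribution survives as long as the dilation stays below a power of $n$ determined by the curve. He also showed that for closed curves it survives arbitrary dilations after a generic rotation.

The purpose of this note is to give short proofs of these two results (Theorems \ref{thm:poly} and \ref{thm:ae} below). We use calculus, Weyl's criterion and the Borel--Cantelli lemma, and we quote no estimate for exponential sums or for sub-level sets.

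\subsection{Preliminaries to the main results}

We keep the setting of \cite{Ber}. Let $\phi:[0,1]^m\times[0,1]\to\R^d$ be analytic, meaning that it is the restriction of a real analytic map on a neighbourhood of the cube. Given $\x_n\in[0,1]^m$ and real numbers $\rho_n\to\infty$, put
\begin{equation}\label{eq:mu}
\mu_n\df\frac1n\sum_{k=1}^n\delta_{\pi(\rho_n\phi(\x_n,k/n))},
\end{equation}
where $\pi:\R^d\to\T^d$ is the quotient map. A sequence of probability measures on $\T^d$ \emph{equidistributes} if it converges weak-$*$ to the Haar probability measure. By Weyl's criterion, this happens exactly when the integral of the character $\mathbf y\mapsto e^{2\pi i\langle\h,\mathbf y\rangle}$ tends to $0$ for each $\h\in\Z^d\smallsetminus\{\mathbf 0\}$.

\begin{defn}\label{def:rnd}
The family $\phi$ is \emph{rationally non-degenerate} (RND) \emph{of order} $\kappa\in\N\cup\{\infty\}$ if $\kappa$ is the supremum of those $l\in\N$ for which none of the functions
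\[
t\mapsto\frac{\partial^l}{\partial t^l}\langle\h,\phi(\x,t)\rangle,\qquad \x\in[0,1]^m,\ \h\in\Z^d\smallsetminus\{\mathbf 0\},
\]
vanishes identically on $[0,1]$.
\end{defn}

If one derivative vanishes identically then so do all the higher ones. Hence the condition holds for every $l\in\N$ with $l\le\kappa$, and Definition \ref{def:rnd} agrees with \cite[Definition 1.1]{Ber}.

\subsection{Equidistribution for polynomial sparsity}

\begin{thm}\label{thm:poly}
Let $\phi$ be an analytic RND family of order $1\le\kappa\le\infty$. Suppose that $\rho_n\to\infty$ and that $\rho_n=o(n^l)$ for some $l\in\N$ with $l\le\kappa$. Then, for any choice of $\x_n\in[0,1]^m$, the measures \eqref{eq:mu} equidistribute.
\end{thm}

For $\kappa\geq2$ this is \cite[Theorem 1.2]{Ber}: take $l=\kappa$ when $\kappa$ is finite, and any $l$ when $\kappa=\infty$. The case $\kappa=1$ is suggested there without proof, and here it is the start of the induction.

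The growth condition cannot be dropped. As noted in \cite{Ber}, equidistribution fails for the curve $(t^\kappa,t^{\kappa+1})$ with $\rho_n=n^\kappa$. Further counter examples are derived from Dirichlet's theorem in \cite[Theorems 1.3 and 1.4]{Ber}, and we do not revisit them.

\subsection{Equidistribution beyond polynomial growth}

For a family of closed curves $\varphi:[0,1]^m\times\R/\Z\to\R^d$ and $\omega\in\R$, put
\begin{equation}\label{eq:muomega}
\mu_{\omega,n}\df\frac1n\sum_{k=1}^n\delta_{\pi(\rho_n\varphi(\x_n,k/n+\omega+\Z))}.
\end{equation}
The next statement is \cite[Theorem 1.5]{Ber}.

\begin{thm}\label{thm:ae}
Suppose that the lift $\phi(\x,t)\df\varphi(\x,t+\Z)$, $t\in[0,1]$, is an analytic RND family of order $\infty$. Let $\x_n\in[0,1]^m$ and $\rho_n\to\infty$ be arbitrary. Then for almost every $\omega\in[0,1]$ the measures \eqref{eq:muomega} equidistribute.
\end{thm}

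\subsection{Proof ideas and organization of the paper}

The only earlier proofs known to us are those of \cite{Ber}. They begin with a sub-level set estimate which is polynomial and uniform in the parameters, and which comes from the o-minimality and polynomial boundedness of $\R_{an}$. Theorem \ref{thm:poly} is then obtained from van der Corput's $j$'th derivative test, with $j$ and a cutoff chosen according to $\log\rho_n/\log n$. Theorem \ref{thm:ae} is obtained from a fourth moment, which requires locating the degenerate quadruples of sample points.

We replace these steps by three observations.
\begin{enumerate}
\item It suffices to treat phases $\rho_ng_n$ in which $g_n$ converges to a single function $g$. This class is closed under differencing, which replaces $g$ by $g'$. Only the zeros of the limit function matter, so no uniform sub-level estimate is needed.
\item Differencing with the step $\lceil n/\sqrt{\rho_n}\rceil$ turns the hypothesis ``$\rho_n\to\infty$ and $\rho_n=o(n^l)$'' into the same hypothesis with $l-1$ in place of $l$. One choice serves the entire range of $\rho_n$, so there are no cases and no exponents to balance.
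\item However large $\rho_n$ is, the phases of two rotations at distance $n^{O(1)}/\rho_n$ \emph{differ} by a phase of polynomial size. The polynomial case therefore shows that a short interval holds only boundedly many well separated bad rotations. This replaces the fourth moment.
\end{enumerate}

The underlying devices are classical. Induction by differencing is due to Weyl and van der Corput \cite{vdC}; see \cite[Section 2]{BM} for its use together with Fej\'er's theorem, which is the model for Section \ref{sec:poly}. Shifting by multiples of a large integer is also familiar, see e.g.\ \cite[Lemma 11]{Mil}. Lemma \ref{lem:cs} is a special case of the Hal\'asz--Montgomery inequality \cite{Mon}, and applying it separately on short intervals is Huxley's subdivision \cite{Hux}. Compactness of the parameter cube is already used in \cite[Lemma 2.3]{Ber}, on the way to the sub-level estimate. What we add is the arrangement (1)--(3). Like the two theorems, it is qualitative, and we do not recover the decay rates which appear inside the proofs in \cite{Ber}.

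The note is organized as follows:
\begin{itemize}
\item Section \ref{sec:prelim} contains three elementary lemmas.
\item Section \ref{sec:poly} proves Theorem \ref{thm:poly}.
\item Section \ref{sec:ae} proves Theorem \ref{thm:ae}.
\end{itemize}

\subsubsection*{Notational conventions}
\begin{itemize}
\item We write $e(x)\df e^{2\pi ix}$, and $|B|$ is the Lebesgue measure of $B\subseteq\R$.
\item For $f:\R\to\R$ we write
\[
S_n(f)\df\frac1n\sum_{k=1}^ne\big(f(k/n)\big),\qquad \tau_uf(t)\df f(t+u).
\]
\item For smooth $g_n,g:\R\to\R$, the notation $g_n\to g$ means that $g_n^{(j)}\to g^{(j)}$ uniformly on compact sets, for each $j\ge0$.
\item The index $n$ may run over any infinite subset of $\N$, and limits are taken along that subset. We discard finitely many $n$ so that $\rho_n>0$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

After multiplying by a smooth cutoff equal to $1$ near the cube, we regard $\phi$ as a compactly supported smooth map on $\R^m\times\R$.

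\begin{lem}\label{lem:compact}
Let $\phi$ be an analytic RND family of order $\kappa$, let $\h\in\Z^d\smallsetminus\{\mathbf 0\}$, and let $g_n\df\langle\h,\phi(\x_n,\cdot)\rangle$ with $\x_n\in[0,1]^m$. Every infinite set of indices has an infinite subset along which $g_n\to g$, where $g^{(l)}$ has finitely many zeros in $[0,1]$ for each $l\in\N$ with $l\le\kappa$.
\end{lem}

\begin{proof}
Choose the subset so that $\x_n$ converges to some $\x\in[0,1]^m$, and put $g\df\langle\h,\phi(\x,\cdot)\rangle$. The derivatives of $\phi$ are uniformly continuous, so $g_n\to g$. For $l\le\kappa$ the function $g^{(l)}$ is analytic on $[0,1]$ and not identically zero there.
\end{proof}

\begin{lem}\label{lem:shift}
Suppose that $g_n\to g$, and let $u_n,v_n$ be real numbers tending to $0$. Then $\tau_{u_n}g_n\to g$, and
\[
\tau_{u_n}g_n-\tau_{v_n}g_n=(u_n-v_n)\,\tilde g_n\qquad\text{with}\qquad\tilde g_n\to g'.
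\]
\end{lem}

\begin{proof}
The first assertion holds because each $g^{(j)}$ is uniformly continuous on compact sets. For the second, take
\[
\tilde g_n(t)\df\int_0^1g_n'\big(t+v_n+r(u_n-v_n)\big)\,dr,
\]
differentiate under the integral, and use the same uniform continuity.
\end{proof}

\begin{lem}\label{lem:cs}
For $H\ge2$ and any $f_1,\dots,f_H:\R\to\R$,
\[
\Big(\frac1H\sum_{a=1}^H|S_n(f_a)|\Big)^2\le\frac1H+\max_{a>b}|S_n(f_a-f_b)|.
\]
\end{lem}

\begin{proof}
Pick complex numbers $c_a$ of modulus $1$ with $c_aS_n(f_a)=|S_n(f_a)|$. By the Cauchy--Schwarz inequality in $k$, the left side is at most
\[
\frac1n\sum_{k=1}^n\Big|\frac1H\sum_{a=1}^Hc_a\,e\big(f_a(k/n)\big)\Big|^2=\frac1{H^2}\sum_{a,b=1}^Hc_a\overline{c_b}\,S_n(f_a-f_b).
\]
The terms with $a=b$ contribute $1/H$. For the others, note that $|S_n(-f)|=|S_n(f)|$.
\end{proof}

\section{Proof of Theorem \ref{thm:poly}}\label{sec:poly}

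Both theorems rest on the following statement.

\begin{prop}\label{prop:main}
Let $l\in\N$. Suppose that $g_n\to g$, where $g^{(l)}\neq0$ almost everywhere on $[0,1]$. If $\rho_n\to\infty$ and $\rho_n=o(n^l)$, then $S_n(\rho_ng_n)\to0$.
\end{prop}

\begin{proof}[Proof that Proposition \ref{prop:main} yields Theorem \ref{thm:poly}]
Fix $\h\in\Z^d\smallsetminus\{\mathbf 0\}$ and let $g_n$ be as in Lemma \ref{lem:compact}. The integral of the corresponding character against $\mu_n$ is $S_n(\rho_ng_n)$. By Lemma \ref{lem:compact} and Proposition \ref{prop:main}, every subsequence of these numbers has a further subsequence tending to $0$. So the whole sequence tends to $0$, and Weyl's criterion applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We use induction on $l$.

\emph{The case $l=1$.} The derivative of $e(\rho_ng_n)$ is $O(\rho_n)$ on $[0,1]$. Comparing the Riemann sum with its integral gives
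\[
S_n(\rho_ng_n)=\int_0^1e(\rho_ng_n)\,dt+O(\rho_n/n),
\]
and the error tends to $0$. Let $\epsilon>0$. The set $\{t\in(0,1)\mid g'(t)\ne0\}$ is open and has measure $1$, so it contains finitely many disjoint compact intervals of total length greater than $1-\epsilon$. On each such interval $[\alpha,\beta]$, uniformly for large $n$, the function $g_n'$ is bounded away from $0$ and $g_n''$ is bounded. Integration by parts gives
\[
\int_\alpha^\beta e(\rho_ng_n)\,dt=\frac1{2\pi i\rho_n}\left(\Big[\frac{e(\rho_ng_n)}{g_n'}\Big]_\alpha^\beta+\int_\alpha^\beta e(\rho_ng_n)\frac{g_n''}{(g_n')^2}\,dt\right)\longrightarrow0.
\]
Hence $\limsup|S_n(\rho_ng_n)|\le\epsilon$ for every $\epsilon>0$.

\emph{From $l-1$ to $l\ge2$.} Put
\[
s_n\df\frac1n\Big\lceil\frac n{\sqrt{\rho_n}}\Big\rceil,\qquad\text{so that}\qquad\sqrt{\rho_n}\le\rho_ns_n\le\sqrt{\rho_n}+\frac{\rho_n}n.
\]
Since $\rho_n\to\infty$, $\rho_n=o(n^l)$ and $l/2\le l-1$, these inequalities show that
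\begin{equation}\label{eq:step}
s_n\to0,\qquad\rho_ns_n\to\infty,\qquad\rho_ns_n=o(n^{l-1}).
\end{equation}
Fix $H\geq2$ and let $f_{n,a}\df\rho_n\tau_{as_n}g_n$ for $1\le a\le H$. The sum $S_n(f_{n,a})$ is the sum $S_n(\rho_ng_n)$ with the range of $k$ moved by the integer $ans_n$. Therefore
\begin{equation}\label{eq:invariance}
|S_n(f_{n,a})-S_n(\rho_ng_n)|\le2Hs_n\longrightarrow0.
\end{equation}
For fixed $a>b$, Lemma \ref{lem:shift} gives
\[
f_{n,a}-f_{n,b}=(a-b)\rho_ns_n\,\tilde g_n\qquad\text{with}\qquad\tilde g_n\to g'.
\]
We have $(g')^{(l-1)}=g^{(l)}\ne0$ almost everywhere on $[0,1]$. By \eqref{eq:step} the induction hypothesis applies, and $S_n(f_{n,a}-f_{n,b})\to0$. Now \eqref{eq:invariance} and Lemma \ref{lem:cs} give
\[
\limsup|S_n(\rho_ng_n)|^2\le\frac1H.
\]
As $H$ is arbitrary, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{thm:ae}}\label{sec:ae}

Assume the hypotheses of Theorem \ref{thm:ae}. Fix $\h\in\Z^d\smallsetminus\{\mathbf 0\}$, and let $g_n$ be as in Lemma \ref{lem:compact} for the lift $\phi$. The Weyl sum of $\mu_{\omega,n}$ is
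\[
W_n(\omega)\df\frac1n\sum_{k=1}^ne\Big(\rho_n\Big\langle\h,\varphi\Big(\x_n,\frac kn+\omega+\Z\Big)\Big\rangle\Big).
\]
It is a continuous function of $\omega$ with period $1/n$. On the period interval $J_n\df[-1/n,0]$ all the numbers $k/n+\omega$ lie in $[0,1]$, so
\begin{equation}\label{eq:W}
W_n(\omega)=S_n(\rho_n\tau_\omega g_n),\qquad\omega\in J_n.
\end{equation}

\begin{prop}\label{prop:bad}
Let $\epsilon\in(0,1)$ and $B_n\df\{\omega\in J_n\mid|W_n(\omega)|\ge\epsilon\}$. Then $|B_n|=O(n^{-3})$.
\end{prop}

\begin{proof}[Proof that Proposition \ref{prop:bad} yields Theorem \ref{thm:ae}]
By periodicity, the set of $\omega\in[0,1]$ with $|W_n(\omega)|\ge\epsilon$ has measure $n|B_n|=O(n^{-2})$. The Borel--Cantelli lemma gives $\limsup|W_n(\omega)|\le\epsilon$ for almost every $\omega$. Intersect these sets of full measure over all $\h$ and all rational $\epsilon\in(0,1)$, and apply Weyl's criterion.
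\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bad}]
Fix an integer $H>\epsilon^{-2}$. We claim that the following hold for all large $n$.
\begin{enumerate}
\item[(a)] If $\rho_n\le n^4$, then $B_n$ is empty.
\item[(b)] There are no points $\omega_{n,1},\dots,\omega_{n,H}\in B_n$ such that
\[
n\le\rho_n(\omega_{n,a}-\omega_{n,b})\le n^3\qquad\text{for all }a>b.
\]
\end{enumerate}
Suppose that one of the two fails for infinitely many $n$. By Lemma \ref{lem:compact} we may assume that $g_n\to g$ along these $n$, where $g^{(5)}$ has finitely many zeros in $[0,1]$. Any sequence of points of $J_n$ tends to $0$, so Lemma \ref{lem:shift} is available.

If (a) fails, pick $\omega_n\in B_n$. Then $\tau_{\omega_n}g_n\to g$ and $\rho_n=o(n^5)$. Proposition \ref{prop:main} with $l=5$ and \eqref{eq:W} give $W_n(\omega_n)\to0$, which contradicts $\omega_n\in B_n$.

If (b) fails, put $f_{n,a}\df\rho_n\tau_{\omega_{n,a}}g_n$, so that $|S_n(f_{n,a})|\ge\epsilon$ by \eqref{eq:W}. For fixed $a>b$,
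\[
f_{n,a}-f_{n,b}=\rho_n(\omega_{n,a}-\omega_{n,b})\,\tilde g_n\qquad\text{with}\qquad\tilde g_n\to g',
\]
and the factor in front of $\tilde g_n$ lies between $n$ and $n^3$. Proposition \ref{prop:main} with $l=4$ gives $S_n(f_{n,a}-f_{n,b})\to0$. Lemma \ref{lem:cs} then gives $\epsilon^2\le1/H$, contrary to the choice of $H$. This proves the claim.

Now let $n$ be large. By (a) we may assume that $\rho_n>n^4$. Cover $J_n$ by $\lceil\rho_n/n^4\rceil\le2\rho_n/n^4$ intervals of length $n^3/\rho_n$. For each such interval $I$, take a maximal subset of $B_n\cap I$ whose points are at mutual distance at least $n/\rho_n$. By (b) it has fewer than $H$ points, and by maximality every point of $B_n\cap I$ is within $n/\rho_n$ of one of them. Thus $|B_n\cap I|\le2Hn/\rho_n$, and
\[
|B_n|\le\frac{2\rho_n}{n^4}\cdot\frac{2Hn}{\rho_n}=\frac{4H}{n^3}.\qedhere
\]
\end{proof}

\begin{rem*}
Apart from smoothness, analyticity was used only to control the zeros of $g^{(l)}$ in Lemma \ref{lem:compact}. Theorem \ref{thm:poly} therefore holds for any smooth family such that, for every $\x$ and every $\h\ne\mathbf 0$, the $l$'th derivative of $\langle\h,\phi(\x,\cdot)\rangle$ is non-zero almost everywhere on $[0,1]$. Theorem \ref{thm:ae} holds under the same condition with $l=5$.
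\end{rem*}

\end{document}
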